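\documentclass[11pt]{amsart}

\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\Ric}{Ric}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\ddb}{i\partial\bar{\partial}}
\newcommand{\Cloc}{C^{\infty}_{\mathrm{loc}}}

\begin{document}

\title[Stenzel's metrics as limits of conical metrics]{Stenzel's metrics as limits of conical Kähler-Einstein metrics: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Delcroix proved that, when the cone angle decreases to its critical value, the conical Kähler-Einstein metrics of a rank one horosymmetric Fano manifold collapse on the open orbit to the base, and that Stenzel's metric appears on the fibers after rescaling.
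We give a short proof, which replaces the estimates of Wang-Zhu type by Ascoli's theorem and one integral equation.
Both limits are obtained in the smooth topology, for the whole family.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Li and Sun \cite{LS14}, the projective plane carries a Kähler-Einstein metric with cone angle \(2\pi\beta\leq 2\pi\) along a smooth conic exactly when \(\beta>1/4\).
Numerical experiments of Li \cite{Li15} indicated that a quotient of the Eguchi-Hanson metric bubbles off as \(\beta\) decreases to \(1/4\).
Delcroix \cite{Del23} proved this, as a special case of a theorem on rank one horosymmetric manifolds in which the bubbles are the Ricci flat metrics of Stenzel \cite{Ste93}.
This note gives a simpler proof of his theorem.

We keep the setting of \cite{Del23}.
Let \(G\) be a connected complex semisimple group, \(K\) a maximal compact subgroup and \(P\) a parabolic subgroup.
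Let \(F=G_0/H_0\) be a complex symmetric space of rank one, where \(G_0\) is a semisimple quotient of \(P\), and let \(X_0\) be its equivariant compactification.
Consider the bundle
\[ \pi : X=G\times_P X_0 \longrightarrow Y=G/P. \]
The manifold \(X\) is the union of an open orbit \(M\), which fibers over \(Y\) with fiber \(F\), and a smooth prime divisor \(D\).
We suppose that \(X\) is Fano and Kähler-Einstein, and that the \(s\in[0,1[\) for which the pair \((X,sD)\) has a Kähler-Einstein metric form the interval \([0,b[\), with \(0<b<1\).
For each such \(s\), let \(\omega_s\) be a \(K\)-invariant one, normalized by \(\Ric(\omega_s)=\omega_s\) on \(M\).
Its cone angle along \(D\) is \(2\pi(1-s)\) \cite{GP16}.
Finally, let \(\omega_Y\) be the \(K\)-invariant Kähler metric on \(Y\) with \(\Ric(\omega_Y)=\omega_Y\).

\begin{thm}[Delcroix]
\label{thm_main}
When \(s\to b\), the metrics \(\omega_s\) tend to \(\pi^*\omega_Y\) in \(\Cloc(X\setminus D)\).
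Moreover there are numbers \(t_s>0\), tending to \(0\), such that on each fiber of \(X\setminus D\to Y\) the restriction of \(t_s^{-1}\omega_s\) tends in \(\Cloc\) to Stenzel's complete Ricci flat Kähler metric.
\end{thm}

As in \cite{BD19,Del23}, the curvature formula of \cite{Del20} encodes \(\omega_s\) by an even convex function \(u_s\) which solves an ODE of the form \(u''v(u')=e^{-2u}J\).
The proof in \cite{Del23} then follows the method of Wang and Zhu \cite{WZ04}.
It estimates the minimum value, a sublevel set and the growth of \(2u_s-\ln J\), and appeals to the existence proof of \cite{BD19} to see that the minimum point escapes to infinity.
This information is carried back to bounded intervals, where two derivatives of the rescaled potentials are estimated.

We look only at the initial value \(u_s(0)\).
The functions \(u_s-u_s(0)\) are uniformly Lipschitz, so they have limits.
If \(u_s(0)\) did not tend to \(+\infty\), one of these limits would give a Kähler-Einstein metric on \((X,bD)\).
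Once we know that \(u_s(0)\to+\infty\), both assertions are read off the integrated equation, written in a form that is regular at the origin.
This argument occupies Sections~\ref{sec_compact} to~\ref{sec_stenzel}.
It uses no existence theorem for the ODE and no estimate from \cite{BD19,Del23}.

Several ingredients come from earlier work.
The integrated equation and the scale \(t_s\) appear in \cite{Del23}, and so does the idea of contradicting non-existence at \(s=b\), which is applied there to the minimum point.
For \(\bbP^2\), the computations of \cite{Li15} already parametrize the solutions by their initial data on the totally real orbit.

Biquard and Guenancia \cite{BG26} have studied the critical angle without symmetry assumption, by gluing in a Tian-Yau metric, and they also identify the Gromov-Hausdorff limit.
They require \(D\) to be proportional to the anticanonical divisor, which in our setting happens only when \(Y\) is a point.

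\section{Horosymmetric manifolds of rank one, and their invariant metrics}
\label{sec_setup}

This section recalls how the problem reduces to an ODE, following \cite{Del20,BD19}.
We write \(N=\dim X\) and \(n=\dim F\), so that \(n\geq 2\).
We fix a section \(\zeta\) of \(\mathcal{O}(D)\) defining \(D\), and a smooth \(K\)-invariant hermitian norm on \(\mathcal{O}(D)\).

\subsection{Orbits of the compact group}

Let \(o\in M\) be the base point, \(L\) a Levi subgroup of \(P\) and \(\sigma\) the involution of \(\mathfrak{l}\) which defines \(F\).
Let \(\mathfrak{t}\subset\mathfrak{l}\) be a \(\sigma\)-stable Cartan subalgebra on which \(\sigma\) has the eigenvalue \(-1\).
After conjugation, these choices are compatible with \(K\).
The \((-1)\)-eigenspace then meets \(i\mathfrak{k}\) in a real line \(\bbR\xi\), which is contained in \([\mathfrak{l},\mathfrak{l}]\).

We have \(M=K\times_{K\cap P}F\).
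Mostow's fibration \cite{Mos55} of \(F\) thus identifies \(M\) with a \(K\)-homogeneous Euclidean vector bundle over the compact orbit \(K\cdot o\), in which \(x\mapsto \exp(x\xi)o\) is a line through the origin of a fiber.
The rank one assumption means that \(K\) is transitive on each sphere bundle.
Let \(r:M\to\bbR_+\) be the norm, scaled so that \(r(\exp(x\xi)o)=|x|\).

The curve \(\exp(x\xi)o\) lies in an orbit of a one-dimensional algebraic torus, and tends to \(D\) as \(x\to+\infty\).
Along it, \(-\ln|\zeta|\) is therefore a positive multiple of \(x\), up to a bounded term.
We choose the length of \(\xi\) so that
\begin{equation}
\label{eqn_r}
-\ln|\zeta| = r+O(1) \quad\text{on } M.
\end{equation}

\begin{lem}
\label{lem_even}
The map \(u\mapsto u(r)\) is a bijection from smooth even functions on \(\bbR\) to smooth \(K\)-invariant functions on \(M\), and it is continuous for the \(\Cloc\) topologies.
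\end{lem}

\begin{proof}
An invariant function is determined by its restriction to the line \(\exp(x\xi)o\), which is even.
Conversely, the function \(r^2\) is smooth, and a smooth even function can be written \(u(x)=U(x^2)\) with \(U\) smooth \cite{Whi43}.
Iterating the identity \(U'(x^2)=\frac12\int_0^1u''(yx)\,dy\) bounds the \(C^j\) norm of \(U\) on \([0,R^2]\) by the \(C^{2j}\) norm of \(u\) on \([0,R]\).
\end{proof}

\subsection{A reference volume form}

Since \(H_0\) preserves a nondegenerate quadratic form on \(\mathfrak{g}_0/\mathfrak{h}_0\), the space \(F\) has an invariant algebraic volume form \(\eta\), defined up to sign.
The action of \(G\) transports it to all fibers of \(M\to Y\).
Let \(\lambda\) be its order of pole along \(D\), so that
\[ c_1(X)=\pi^*c_1(Y)+\lambda[D]. \]
Consider the \(K\)-invariant volume form \(\Omega=|\eta|^2\wedge\pi^*\omega_Y^{N-n}\) on \(M\).
Its Ricci form is \(\pi^*\omega_Y\), and \(|\zeta|^{2\lambda}\Omega\) extends to a smooth volume form on \(X\).

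\subsection{Invariant forms as functions}

To a smooth even function \(u\) we attach the form
\[ \omega[u]=\pi^*\omega_Y+2\,\ddb\, u(r) \]
on \(M\).
Let \(\Phi_F\) be the set of the \(n-1\) roots \(\beta\) of \(L\) with \(\beta(\xi)>0\), and let \(\Phi_Y\) be the set of weights of \(\mathfrak{g}/\mathfrak{p}\).
The sum \(\chi\) of the elements of \(\Phi_Y\) is a character of \(L\), hence \(\chi(\xi)=0\).
Let \(\gamma\in\mathfrak{t}^*\) vanish on \(\mathfrak{t}^{\sigma}\) and satisfy \(\gamma(\xi)=1\).
For \(\alpha\in\Phi_Y\) we have \(\chi(\alpha^{\vee})>0\), and we put \(c_{\alpha}=\gamma(\alpha^{\vee})/\chi(\alpha^{\vee})\).

The following is Theorem~A of \cite{Del20}, for the line bundle \(\pi^*K_Y^{-1}\) and the toric potential \(2u\).

\begin{prop}[\cite{Del20}]
\label{prop_curvature}
There is a basis of \(T_oM\), whose first \(n\) vectors are tangent to the fiber, with the following property.
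For \(x>0\), the form \(\omega[u]\) is diagonal in the image of this basis under \(\exp(x\xi)\), and up to fixed positive constants its entries are
\[ u''(x), \qquad \frac{u'(x)}{\sinh(2\beta(\xi)x)} \quad (\beta\in\Phi_F), \qquad e^{2\alpha(\xi)x}\bigl(1-c_{\alpha}u'(x)\bigr) \quad (\alpha\in\Phi_Y). \]
\end{prop}

We introduce the notations
\begin{gather*}
v(p)=np^{n-1}\prod_{\alpha\in\Phi_Y}(1-c_{\alpha}p), \qquad V(p)=\int_0^p v, \\
J(x)=\prod_{\beta\in\Phi_F}\sinh(2\beta(\xi)x), \qquad \rho=\sum_{\beta\in\Phi_F}\beta(\xi)>0.
\end{gather*}
Because \(\chi(\xi)=0\), the exponential factors in the proposition have product \(1\), and the density of \(\Omega\) in the moving basis does not depend on \(x\).
After multiplying \(\Omega\) by a constant, we thus have, at \(\exp(x\xi)o\) for \(x>0\),
\begin{equation}
\label{eqn_MA}
\omega[u]^N=\frac{u''\,v(u')}{J}\,\Omega.
\end{equation}

\subsection{The two ODEs}

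By Proposition~\ref{prop_curvature}, the volume form of the restriction of \(\omega[w]\) to a fiber is a constant multiple of \(w''(w')^{n-1}J^{-1}|\eta|^2\).
\emph{Stenzel's metric} is the solution of the Ricci flat equation \(nw''(w')^{n-1}=J\), see \cite{Ste93} and \cite[Section~2.3]{BD19}.
That is, it is the restriction to the fiber of \(2\,\ddb\,w(r)\), where \(w\) is the even function with
\begin{equation}
\label{eqn_Stenzel}
w(0)=0, \qquad w'(x)=\Bigl(\int_0^xJ\Bigr)^{1/n} \quad (x\geq 0).
\end{equation}

We turn to the pair \((X,sD)\), with \(0\leq s<1\).
The form \(\theta_s=\pi^*\omega_Y-(\lambda-s)\,\ddb\ln|\zeta|^2\) extends smoothly from \(M\) to \(X\), and represents \(2\pi(c_1(X)-s[D])\).
When this class is Kähler, a Kähler-Einstein metric on \((X,sD)\) is a positive current \(\theta_s+\ddb\psi\), with \(\psi\) bounded, such that
\begin{equation}
\label{eqn_KE}
(\theta_s+\ddb\psi)^N=e^{-\psi}\,|\zeta|^{2(\lambda-s)}\,\Omega \quad\text{on } X.
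\end{equation}
Such a current is a smooth Kähler form on \(M\), see \cite[Section~3]{BBEGZ} and \cite{GP16}.

\begin{prop}
\label{prop_dictionary}
The \(K\)-invariant Kähler-Einstein metrics on \((X,sD)\) are the forms \(\omega[u]\), where \(u\) is smooth and even, \(\omega[u]\geq 0\), and
\begin{equation}
\label{eqn_ODE}
u''\,v(u')=e^{-2u}J \quad\text{on } ]0,+\infty[, \qquad u(x)-(\lambda-s)x \ \text{ is bounded on } \bbR_+.
\end{equation}
\end{prop}

\begin{proof}
If the metric is invariant then so is \(\psi\), by \eqref{eqn_KE}.
Make the substitution \(2u(r)=\psi-(\lambda-s)\ln|\zeta|^2\).
On \(M\), it turns \(\theta_s+\ddb\psi\) into \(\omega[u]\), and \eqref{eqn_KE} into \(\omega[u]^N=e^{-2u(r)}\Omega\), which by \eqref{eqn_MA} is the differential equation in \eqref{eqn_ODE}.
By \eqref{eqn_r}, \(\psi\) is bounded if and only if \(u(x)-(\lambda-s)x\) is bounded on \(\bbR_+\).

Conversely, given \(u\), the bounded \(\theta_s\)-plurisubharmonic function \(\psi\) extends across \(D\), and its Monge-Ampère measure does not charge \(D\) \cite{BT82}.
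Hence \eqref{eqn_KE} holds on \(X\).
Since \(u\) is even, convex and not constant, we have \(\lambda-s>0\), so the class \(c_1(X)-s[D]=(1-\frac{s}{\lambda})c_1(X)+\frac{s}{\lambda}\pi^*c_1(Y)\) is Kähler.
\end{proof}

\begin{exa}
\label{exa_conic}
For a conic in \(\bbP^2\), the base is a point, and \(n=2\), \(v(p)=2p\), \(J(x)=\sinh x\), \(\lambda=3/2\).
Formula \eqref{eqn_Stenzel} gives the Eguchi-Hanson potential \(w(x)=2\sqrt2\,(\cosh(x/2)-1)\).
\end{exa}

\section{Compactness}
\label{sec_compact}

For \(0\leq s<b\), let \(u_s\) be the solution of \eqref{eqn_ODE} with \(\omega_s=\omega[u_s]\).
The entries in Proposition~\ref{prop_curvature} are positive for \(u_s\), so \(u_s'\) increases from \(0\) to \(\lambda-s\) on \(\bbR_+\).
Taking \(s=0\), we also see that \(1-c_{\alpha}p>0\) for \(0\leq p<\lambda\).
In particular \(v>0\) on \(]0,\lambda[\).
One integration of \eqref{eqn_ODE} gives
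\begin{equation}
\label{eqn_integrated}
V(u_s'(x))=\int_0^xe^{-2u_s}J \qquad (x\geq 0).
\end{equation}
From now on \(s\geq b/2\), so that \(u_s'(\bbR_+)\) is contained in the compact interval \(I=[0,\lambda-b/2]\).
We set
\[ f_s=u_s-u_s(0), \qquad t_s=e^{-2u_s(0)/n}. \]

Both sides of \eqref{eqn_integrated} vanish to order \(n\) at the origin, so we take \(n\)-th roots.
On the left, \(V(p)=p^n(1+O(p))\) is a polynomial with positive derivative on \(I\setminus\{0\}\).
Thus \(V^{1/n}\) is a smooth diffeomorphism from \(I\) onto its image, and its inverse has the form \(q\mapsto q\,h(q)\), with \(h\) smooth and \(h(0)=1\).
On the right, write \(J(x)=x^{n-1}J_1(x)\) with \(J_1\) smooth and positive, and put
\[ A(f)(x)=\Bigl(\int_0^xe^{-2f}J\Bigr)^{1/n}=x\,\Bigl(\int_0^1y^{n-1}e^{-2f(yx)}J_1(yx)\,dy\Bigr)^{1/n}. \]
The last integral is positive even at \(x=0\).
Hence \(A\) is a continuous map from \(C^j([0,R])\) to itself, for all \(j\geq0\) and \(R>0\).
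Equation \eqref{eqn_integrated} now reads
\begin{equation}
\label{eqn_key}
f_s'=t_s\,A(f_s)\;h\bigl(t_s\,A(f_s)\bigr) \quad\text{on } \bbR_+.
\end{equation}

\begin{lem}
\label{lem_compact}
Any sequence \(s_k\to b\) has a subsequence along which \(t_{s_k}\) tends to a number \(t\geq0\) and \(f_{s_k}\) tends to a function \(f\) in \(\Cloc(\bbR)\).
\end{lem}

\begin{proof}
The functions \(f_s\) are \(\lambda\)-Lipschitz and vanish at \(0\).
Equation \eqref{eqn_integrated} at \(x=1\) then gives \(t_s^n\int_0^1e^{-2\lambda x}J(x)\,dx\leq V(\lambda)\), so the \(t_s\) are bounded.
By Ascoli's theorem, along a subsequence, \(t_{s_k}\) converges and \(f_{s_k}\) converges locally uniformly.
If \(f_{s_k}\) converges in \(C^j([0,R])\), then so does the right hand side of \eqref{eqn_key}, and \(f_{s_k}\) converges in \(C^{j+1}([0,R])\).
We conclude by induction on \(j\), the functions being even.
\end{proof}

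The next lemma is the only place where we use that \((X,bD)\) has no Kähler-Einstein metric.

\begin{lem}
\label{lem_zero}
In Lemma~\ref{lem_compact}, the limit \(t\) is zero.
\end{lem}

\begin{proof}
Suppose that \(t>0\).
Then \(u_{s_k}\) tends in \(\Cloc(\bbR)\) to the even convex function \(u=f-\frac n2\ln t\).
This function solves the differential equation in \eqref{eqn_ODE} and satisfies \(u'\leq\lambda-b\), and \(\omega[u]\geq0\) by Lemma~\ref{lem_even}.
By Proposition~\ref{prop_dictionary}, we reach a contradiction if we show that \(u(x)-(\lambda-b)x\) is bounded on \(\bbR_+\).

By \eqref{eqn_integrated}, we have \(\int_0^{\infty}e^{-2u}J\leq V(\lambda)\).
Since \(J(x)e^{-2\rho x}\) has a finite positive limit at infinity, this integral would diverge if \(u'\leq\rho\) everywhere.
So there are \(x_0>0\) and \(\delta>0\) with \(u'(x_0)>\rho+\delta\).
For large \(k\) the same inequality holds for \(u_{s_k}\), and convexity gives \(e^{-2u_{s_k}(x)}J(x)\leq Ce^{-2\delta x}\) for \(x\geq x_0\), with \(C\) independent of \(k\).
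Using \eqref{eqn_integrated} again, we get
\[ V(\lambda-s_k)-V(u_{s_k}'(x))=\int_x^{\infty}e^{-2u_{s_k}}J\leq\frac{C}{2\delta}\,e^{-2\delta x} \qquad (x\geq x_0). \]
Let \(k\to\infty\).
As \(V'=v\) has a positive minimum on \([\rho,\lambda-b]\), we obtain
\[ 0\leq\lambda-b-u'(x)\leq C'e^{-2\delta x} \qquad (x\geq x_0), \]
and the required bound follows by integration.
\end{proof}

\section{Collapse to the base}

When \(t=0\), equation \eqref{eqn_key} forces \(f'=0\), hence \(f=0\).
The pair \((t,f)\) in Lemma~\ref{lem_compact} is therefore always \((0,0)\), and the whole family converges: as \(s\to b\),
\begin{equation}
\label{eqn_collapse}
t_s\to0 \qquad\text{and}\qquad f_s\to0 \ \text{ in } \Cloc(\bbR).
\end{equation}
By Lemma~\ref{lem_even}, \(\omega_s=\omega[f_s]\) tends to \(\omega[0]=\pi^*\omega_Y\) in \(\Cloc(M)\).
This is the first assertion of Theorem~\ref{thm_main}.

\section{Stenzel's metric on the rescaled fibers}
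\label{sec_stenzel}

Since \(\pi^*\omega_Y\) restricts to zero on the fibers, the second assertion of Theorem~\ref{thm_main} is contained in the following statement.

\begin{thm}
Let \(w\) be Stenzel's potential \eqref{eqn_Stenzel}.
As \(s\to b\), the functions \(f_s/t_s\) tend to \(w\) in \(\Cloc(\bbR)\), and
\[ \frac{\omega_s-\pi^*\omega_Y}{t_s}\longrightarrow 2\,\ddb\,w(r) \quad\text{in } \Cloc(X\setminus D). \]
\end{thm}

\begin{proof}
Divide \eqref{eqn_key} by \(t_s\).
By \eqref{eqn_collapse} and the continuity of \(A\),
\[ f_s'/t_s=A(f_s)\,h\bigl(t_sA(f_s)\bigr)\longrightarrow A(0)\,h(0)=w' \]
in \(C^j([0,R])\), for all \(j\) and \(R\).
The functions \(f_s/t_s\) and \(w\) are even and vanish at \(0\), which gives the first limit.
The second follows from Lemma~\ref{lem_even}.
\end{proof}

\begin{rem}
Although the proof does not need it, one can also recover \(b\) and bound \(t_s\), with the integration by parts that underlies the barycenter conditions of \cite{WZ04,BD19}.
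Put \(\Psi(p)=\int_0^p(q-\rho)v(q)\,dq\) and \(W=J'/J-2\rho\).
The function \(W\) is positive and decreases to \(0\).
By \eqref{eqn_ODE}, the derivative of \(2\Psi(u_s')+e^{-2u_s}J\) is \(We^{-2u_s}J\).
The term \(e^{-2u_s}J\) vanishes at \(0\), and also at infinity, where it is integrable and comparable to an exponential.
Hence
\[ 2\Psi(\lambda-s)=\int_0^{\infty}We^{-2u_s}J. \]
For any \(R>0\), the integral is at most \(t_s^nJ(R)+W(R)V(\lambda)\).
Letting \(s\to b\) and then \(R\to\infty\) shows that \(\Psi(\lambda-b)=0\).
This is the equality case of the criterion of \cite{BD19}, and it gives \(b=3/4\) in Example~\ref{exa_conic}.
The integral is also at least \(t_s^n\int_0^1We^{-2\lambda x}J\,dx\), and therefore \(t_s=O\bigl((b-s)^{1/n}\bigr)\).
Under the hypotheses of \cite{BG26}, the exact order of the scale is determined there.
\end{rem}

\end{document}
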